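\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterquestion}[letterthm]{Question}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathbf{e}}
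\newcommand{\rL}{\mathrm{L}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title[Almost periodic states and quadratic relations]{Almost periodic states and quadratic relations: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We give a short proof of Marrakchi's theorem that all full factors with $\Gamma$-almost periodic outer modular flow have an almost periodic state exactly when $\log(\Gamma)$ is quadratically free. For the positive half, we compute in the continuous core, directly over the compact dual of $\Gamma$, and conclude from the countability of $\Gamma$. For the negative half, we turn a quadratic relation into a twisted Bernoulli crossed product by the discrete group $\F_2\times\Z^n$. Its fullness and its lack of almost periodic states are both checked by hand.
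\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $M$ be a factor\footnote{Preduals are separable throughout, and states are faithful and normal.}. A state $\varphi$ on $M$ is called \emph{almost periodic} when its modular group $\sigma^\varphi(\R)$ is relatively compact in $\Aut(M)$. By Connes' cocycle theorem \cite{Co73}, the class $\sigma^M_t$ of $\sigma_t^\varphi$ in $\Out(M)$ is the same for all states. When $M$ is \emph{full}, that is, when $\Inn(M)$ is closed, $\Out(M)$ is a Polish group, and an almost periodic state can exist only if $\sigma^M(\R)$ is relatively compact in it. This is how Connes \cite{Co74} found type $\III_1$ factors with no such state. In \cite{Ma25}, Marrakchi studied the converse.

\begin{letterquestion}\label{question}
For a full factor $M$, is relative compactness of $\sigma^M(\R)$ in $\Out(M)$ enough to produce an almost periodic state?
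\end{letterquestion}

His answer is arithmetic. Given a countable subgroup $\Gamma<\R_+^*$, let $K$ be the dual of the discrete group $\Gamma$, and define $\iota:\R\to K$ by $\langle\gamma,\iota(t)\rangle=\gamma^{\ri t}$. One calls $\sigma^M$ \emph{$\Gamma$-almost periodic} if $\sigma^M=\kappa\circ\iota$ for a continuous morphism $\kappa:K\to\Out(M)$. One calls $\log(\Gamma)$ \emph{quadratically free} if the products $t_it_j$, $i\leq j$, are linearly independent over $\Z$ whenever $t_1,\dots,t_n\in\log(\Gamma)$ are. The purpose of this note is to give a simpler proof of the main theorem of \cite{Ma25}.

\begin{letterthm}[{\cite[Theorem B]{Ma25}}]\label{main}
For any countable subgroup $\Gamma<\R_+^*$, these two conditions are equivalent:
\begin{enumerate}
\item An almost periodic state exists on each full factor whose outer modular flow is $\Gamma$-almost periodic.
\item $\log(\Gamma)$ is quadratically free.
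\end{enumerate}
\end{letterthm}

Condition (2) fails for $\log(\Gamma)=\Z+\sqrt2\,\Z$, which gives the following.

\begin{lettercor}[{\cite[Corollary C]{Ma25}}]
Question \ref{question} has a negative answer.
\end{lettercor}

We now describe the two halves of the proof and compare them with \cite{Ma25}.

For $(2)\Rightarrow(1)$, we follow \cite{Ma25} in lifting $\kappa$ to an action. Sutherland's obstruction \cite{Su80} to doing so lies in $H^3(K,\T)$ and is described by an integral quadratic form. One must show that this form vanishes in the direction of $\iota$. In \cite{Ma25}, this involves a theory of tangent and covering bilinear forms, a splitting of $\kappa$ over a covering group of $K$, and a comparison of the obstruction with an invariant of that splitting. We use none of these. Instead we fix one time $t$ and let a Borel lift of $\kappa$ act on a unitary of the core that represents $\sigma_t^M$. This produces a character of $K$, hence an element $\gamma_t\in\Gamma$. If $q$ is the value of the form, we find that $\exp(2\pi\ri qt^2)=\gamma_t^{\ri t}$ for small $t$. Since $\Gamma$ is countable, $q=0$.

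For $(1)\Rightarrow(2)$, the construction in \cite{Ma25} first realizes the obstruction on a full $\II_1$ factor, then tensors with a type $\III_1$ factor with full core and takes a crossed product by $\R$. It relies on the Connes--Takesaki relative commutant theorem and on several fullness theorems, including those of \cite{HMV16,MV23}. We observe that one can add an antisymmetric \emph{real} form to the given integral form so that the direction of the flow falls into its left kernel. The price is a scalar $2$-cocycle on $\Z^n$. In return, a single crossed product by a discrete group suffices, and its canonical state already has the required modular flow. Fullness then follows from the nonamenability of $\F_2$. Almost periodic states are ruled out by a recurrence argument, with no cohomology.

Apart from standard modular theory and descriptive set theory, our only input is the classical description of $H^3(K,\T)$ recalled in Theorem \ref{normal form}, which \cite{Ma25} also takes from the literature. We use no result of \cite{Ma25}, and we do not reprove its other theorems.

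Several ideas are borrowed. From \cite{Ma25} come the overall strategy, the use of the invariance of a weight under its own modular flow, and the device of making a lattice act by inner automorphisms of a crossed product. The Bernoulli factor we start from, and the spectral gap argument for fullness, go back to Connes \cite{Co74}; see also \cite{VV15}. Formula \eqref{transgression} is the usual transgression formula for a $3$-cocycle \cite{DPR90}, which also underlies the computation of Drinfeld centres of categorical tori \cite{FHLT10,We22}. In related work, Nishihara \cite{Ni26} uses Bernoulli actions of free groups to realize all obstructions of compact groups on full $\II_1$ factors.

Section \ref{sec prelim} fixes notation and states the facts we quote. Section \ref{sec positive} proves $(2)\Rightarrow(1)$ and Section \ref{sec negative} proves $(1)\Rightarrow(2)$. These two sections can be read in either order.

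\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries on modular flows and compact abelian groups}\label{sec prelim}

We write $\re(r)=\exp(2\pi\ri r)$ and $\|a\|_\varphi=\varphi(a^*a)^{1/2}$. On bounded sets, this norm defines the strong topology. The group $\cU(M)$ with the strong topology and the group $\Aut(M)$ with the $u$-topology are Polish. We use freely that a continuous morphism of Polish groups has a Borel section over its image, that Borel morphisms of Polish groups are continuous, and that Polish subgroups are closed \cite{Ke95}.

\subsection{Modular theory}
See \cite{Ta03} for background. For states $\varphi,\psi$, an automorphism $\theta$ and a unitary $a$, Connes' cocycles satisfy
\begin{equation}\label{cocycle rules}
\begin{aligned}
\theta([D\psi:D\varphi]_t)&=[D(\psi\circ\theta^{-1}):D(\varphi\circ\theta^{-1})]_t,\\
[D(\psi\circ\Ad(a^*)):D\varphi]_t&=a\,\sigma_t^\psi(a^*)\,[D\psi:D\varphi]_t .
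\end{aligned}
\end{equation}
The core $\widetilde M=M\rtimes_{\sigma^\varphi}\R$ is generated by $M$ and unitaries $\varphi^{\ri t}$ implementing $\sigma^\varphi_t$. The formula
\[
\theta(\varphi^{\ri t})=[D(\varphi\circ\theta^{-1}):D\varphi]_t\,\varphi^{\ri t}
\]
extends the action of $\Aut(M)$ on $M$ to a continuous action on $\widetilde M$ \cite{FT01}. The extension of $\Ad(a)$ is $\Ad(a)$, and that of $\sigma_t^\varphi$ is $\Ad(\varphi^{\ri t})$.

We also recall that a continuous flow on a factor $M$ consisting of inner automorphisms has the form $\Ad(\exp(\ri tH))$, with $H$ self-adjoint and affiliated with $M$ \cite{Ka71}.

\subsection{Characters and triangular forms}\label{sec forms}
Let $\Gamma$, $K$ and $\iota$ be as in the introduction, with $K$ written additively. We call $\gamma_1,\dots,\gamma_n\in\Gamma$ \emph{independent} if the coordinates of
\[
\xi=\tfrac1{2\pi}(\log\gamma_1,\dots,\log\gamma_n)\in\R^n
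\]
are linearly independent over $\Z$. For such a family, define Borel maps $x:K\to[-\frac12,\frac12)^n$ and $m:K^2\to\Z^n$ by
\[
\langle\gamma_i,g\rangle=\re(x_i(g)),\qquad m(g,h)=x(g)+x(h)-x(g+h).
\]
Modulo $\Z^n$, the map $x$ is a continuous morphism that sends $\iota(t)$ to $t\xi$. For small $|t|$, we have $x(\iota(t))=t\xi$ exactly.

By a \emph{triangular form} we mean a bilinear form $D(v,w)=\sum_{i\leq j}d_{ij}v_iw_j$ on $\R^n$ with $d_{ij}\in\Z$. Thus $\log(\Gamma)$ is quadratically free if and only if, for every independent family, the only triangular form with $D(\xi,\xi)=0$ is $D=0$.

\subsection{Cohomology in degree three}
Our cochains are Borel functions defined everywhere. They give the same cohomology as almost everywhere defined cochains \cite{Mo76}.

\begin{theorem}[\cite{Wi73,HM73,AM13}]\label{normal form}
For every Borel $3$-cocycle $c:K^3\to\T$, there are an independent family in $\Gamma$ and a triangular form $D$ such that $c$ is cohomologous to
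\[
c_D(g,h,k)=\re\big(D(x(g),m(h,k))\big).
\]
\end{theorem}

Here is how to read this statement from the references. By \cite[Theorem B]{AM13}, the class of $c$ is inflated from the dual $\T^n$ of a finitely generated subgroup of $\Gamma$. Take a basis of that subgroup as the independent family. By \cite[Theorem A]{AM13}, the Bockstein map $H^3(\T^n,\T)\to H^4(\T^n,\Z)$ is bijective. The ring $H^*(\T^n,\Z)$ is the cohomology ring of the classifying space $(\C P^\infty)^n$ (\cite[Theorem 4]{Wi73}, \cite[Theorem E]{AM13}). It is therefore the polynomial ring on the classes of $m_i=\partial x_i$ (see also \cite{HM73}). Finally, $\partial(x_i\cup m_j)=m_i\cup m_j$, so the Bockstein map sends $[c_D]$ to $\sum_{i\leq j}d_{ij}[m_i]\cup[m_j]$, and these classes exhaust $H^4(\T^n,\Z)$.

\section{The obstruction of an almost periodic outer modular flow}\label{sec positive}

Let $M$ be a full factor with a state $\varphi$, and let $\kappa:K\to\Out(M)$ be a continuous morphism with $\kappa\circ\iota=\sigma^M$. Choose a Borel lift $\alpha:K\to\Aut(M)$ of $\kappa$ and a Borel map $u:K^2\to\cU(M)$ with $\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{g+h}$. By associativity,
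\begin{equation}\label{associator}
\alpha_g(u_{h,k})\,u_{g,h+k}=c(g,h,k)\,u_{g,h}\,u_{g+h,k}
\end{equation}
for a Borel $3$-cocycle $c:K^3\to\T$, which represents Sutherland's obstruction. Multiplying $u$ by a scalar Borel function multiplies $c$ by the coboundary of that function. By Theorem \ref{normal form}, we may therefore assume that $c=c_D$.

\begin{proposition}\label{isotropy}
We have $D(\xi,\xi)=0$.
\end{proposition}

\begin{proof}
Fix $t\in\R$ and put $k=\iota(t)$. Then $\alpha_k=\Ad(w)\sigma_t^\varphi$ for some $w\in\cU(M)$. Extend all automorphisms to the core, where $\alpha_k=\Ad(V)$ with $V=w\varphi^{\ri t}$. The unitaries $\alpha_g(V)V^*$ and $u_{g,k}u_{k,g}^*$ both belong to $M$, and both implement $\alpha_g\alpha_k\alpha_g^{-1}\alpha_k^{-1}$. So there is a Borel function $b:K\to\T$ with
\[
\alpha_g(V)=b(g)\,u_{g,k}u_{k,g}^*\,V .
\]
Since $\alpha_k(V)=V$, we have $b(k)=1$.

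We now evaluate both sides of $\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{g+h}$ at $V$. Put $X=u_{g,h}u_{g+h,k}u_{g+k,h}^*u_{k,g}^*V$. Using \eqref{associator} for the triples $(g,h,k)$ and $(g,k,h)$, we get
\begin{align*}
\alpha_g(\alpha_h(V))&=b(g)b(h)\,\alpha_g(u_{h,k})\,\alpha_g(u_{k,h})^*\,u_{g,k}u_{k,g}^*V\\
&=b(g)b(h)\,c(g,h,k)\,\overline{c(g,k,h)}\,X.
\end{align*}
Using it for the triple $(k,g,h)$, we get
\begin{align*}
u_{g,h}\,\alpha_{g+h}(V)\,u_{g,h}^*&=b(g+h)\,u_{g,h}u_{g+h,k}u_{k,g+h}^*\,\alpha_k(u_{g,h})^*\,V\\
&=b(g+h)\,\overline{c(k,g,h)}\,X.
\end{align*}
Hence
\begin{equation}\label{transgression}
b(g+h)=b(g)b(h)\,c(k,g,h)\,c(g,h,k)\,\overline{c(g,k,h)}.
\end{equation}
The last two factors cancel, because $c=c_D$ is symmetric in its last two variables. What remains says that
\[
g\mapsto b(g)\,\re\big(D(x(k),x(g))\big)
\]
is a morphism from $K$ to $\T$. It is Borel, so it is given by some $\gamma_t\in\Gamma$. Evaluating at $g=k$ gives, for small $|t|$,
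\[
\re\big(t^2D(\xi,\xi)\big)=\gamma_t^{\ri t},\quad\text{that is,}\quad D(\xi,\xi)\,t^2-\frac{\log\gamma_t}{2\pi}\,t\in\Z.
\]
If $D(\xi,\xi)\neq0$, every $t$ in an interval is then a root of one of countably many quadratic polynomials. This is impossible.
\end{proof}

The next lemma passes from an action of $K$ to a state.

\begin{lemma}\label{state}
Let $Q$ be a factor and $\beta:K\to\Aut(Q)$ a continuous action such that $\beta_{\iota(t)}$ represents $\sigma_t^Q$ for all $t$. Then $Q$ has an almost periodic state.
\end{lemma}

\begin{proof}
Averaging over $K$ gives a $\beta$-invariant state $\phi$. Then $\sigma^\phi$ commutes with $\beta$, so $\sigma_t^\phi\beta_{\iota(t)}^{-1}$ is a flow of inner automorphisms. Write it as $\Ad(\exp(\ri tH))$. This flow preserves $\phi$, so $H$ is affiliated with the centralizer $Q_\phi$. Let $\lfloor H\rfloor$ be the integer part of $H$. Then $d=\exp(\lfloor H\rfloor-H)$ is a bounded invertible positive element of $Q_\phi$, and the state $\psi=\phi(d\,\cdot\,)/\phi(d)$ satisfies
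\[
\sigma^\psi_t=\Ad(d^{\ri t})\,\sigma_t^\phi=\Ad\big(\exp(\ri t\lfloor H\rfloor)\big)\,\beta_{\iota(t)}.
\]
The first factor on the right is $2\pi$-periodic in $t$ and the second stays in the compact set $\beta(K)$. So $\psi$ is almost periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(1)$]
A finite factor has a tracial state, so assume that $M$ is infinite. By Proposition \ref{isotropy} and quadratic freeness, $D=0$, and hence $c=1$.

We apply Sutherland's stabilization \cite{Su80}. Let $M$ act on a separable Hilbert space $\mathcal H$, and put $Q=M\ovt\mathrm B(\rL^2(K))\cong M$. Define $W_g\in\cU(Q)$ on $\rL^2(K,\mathcal H)$ by
\[
(W_g\zeta)(g+k)=u_{g,k}^*\,\zeta(k).
\]
With $c=1$, equation \eqref{associator} gives $W_g\,(\alpha_g\otimes\id)(W_h)\,(u_{g,h}\otimes1)=W_{g+h}$. So $\beta_g=\Ad(W_g)(\alpha_g\otimes\id)$ defines a Borel morphism $K\to\Aut(Q)$, hence a continuous action. Modulo inner automorphisms, $\beta_{\iota(t)}$ equals $\sigma_t^\varphi\otimes\id$, which represents $\sigma_t^Q$. Lemma \ref{state} finishes the proof.
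\end{proof}

\section{Twisted Bernoulli factors without almost periodic states}\label{sec negative}

In this section $\log(\Gamma)$ is not quadratically free. We fix an independent family in $\Gamma$, with its vector $\xi\in\R^n$, and a triangular form $D\neq0$ with $D(\xi,\xi)=0$.

\subsection{The construction}
Choose a linear form $\eta$ on $\R^n$ with $\eta(\xi)=1$, and define real bilinear forms
\[
\omega(v,w)=D(\xi,v)\,\eta(w),\qquad B(v,w)=D(v,w)+\omega(v,w)-\omega(w,v).
\]
Since $D(\xi,\xi)=0$, we have
\begin{equation}\label{B}
B(\xi,\cdot\,)=0,\qquad B(\,\cdot\,,\xi)=D(\,\cdot\,,\xi)+D(\xi,\cdot\,)\neq0.
\end{equation}
Indeed, the last linear form is obtained by applying the nonzero integer matrix $(d_{ij}+d_{ji})$ to $\xi$, where $d_{ij}=0$ for $i>j$, and the coordinates of $\xi$ are independent over $\Z$.

Let $P=\rL^\infty([0,1]^n,\mathrm M_2(\C))$, with the state $\phi$ proportional to
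\[
a\mapsto\int_{[0,1]^n}\Tr\big(\diag(\exp(2\pi\,\xi\cdot s),1)\,a(s)\big)\,ds .
\]
For $v\in\R^n$, let $\pi_v$ be conjugation by the function $s\mapsto\diag(\re(v\cdot s),1)$. This action of $\R^n$ preserves $\phi$, and $\sigma_t^\phi=\pi_{t\xi}$.

Form $(N,\varphi)=\bigotimes_{\F_2}(P,\phi)$, and write $\pi$ also for the diagonal action on $N$. It commutes with the Bernoulli shift of $\F_2$, so $\F_2\times\Z^n$ acts on $N$ and preserves $\varphi$. Let
\[
M=N\rtimes_{\re\circ\omega}(\F_2\times\Z^n)
\]
be the crossed product twisted by the scalar $2$-cocycle $\re\circ\omega$ of $\Z^n$. It is generated by $N$, unitaries $(\ell_f)_{f\in\F_2}$ implementing the shift, and unitaries $(u_\lambda)_{\lambda\in\Z^n}$ implementing $\pi_\lambda$, with
\[
\ell_f\ell_{f'}=\ell_{ff'},\qquad \ell_fu_\lambda=u_\lambda\ell_f,\qquad u_\lambda u_\mu=\re(\omega(\lambda,\mu))\,u_{\lambda+\mu}.
\]
Extend $\varphi$ to $M$ through the canonical expectation onto $N$. Its modular flow is $\pi_{t\xi}$ on $N$ and fixes every $\ell_f$ and $u_\lambda$.

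Composing the natural extension of $\pi$ with the dual action of $\widehat{\Z^n}$, we obtain a continuous $\varphi$-preserving action $\rho:\R^n\to\Aut(M)$ with
\[
\rho_v|_N=\pi_v,\qquad\rho_v(\ell_f)=\ell_f,\qquad\rho_v(u_\lambda)=\re(B(v,\lambda))\,u_\lambda .
\]
Comparing values on generators gives
\begin{equation}\label{rho}
\rho_{t\xi}=\sigma_t^\varphi\quad(t\in\R),\qquad\rho_\lambda=\Ad(u_\lambda)\quad(\lambda\in\Z^n).
\end{equation}
The first identity holds because $B(\xi,\cdot\,)=0$. The second holds because $D$ is integral on $\Z^n\times\Z^n$, so that $\re(B(\lambda,\mu))=\re(\omega(\lambda,\mu)-\omega(\mu,\lambda))$.

\subsection{Fullness}

\begin{proposition}\label{full}
The algebra $M$ is a full factor. Moreover, if $z_k\in\cU(M)$ and $\Ad(z_k)\to\id$, then $z_k\to1$ in $\cU(M)/\T$.
\end{proposition}

\begin{proof}
Let $(z_k)$ be any bounded sequence in $M$ such that $[z_k,a]\to0$ strongly for all $a\in M$. We show that $\|z_k-\varphi(z_k)\|_\varphi\to0$. Let $A$ be the von Neumann algebra generated by the $u_\lambda$, and let $E:M\to A$ be the $\varphi$-preserving expectation.

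Choose an orthonormal basis of $\rL^2(P,\phi)$ that lies in $P$ and contains $1$. Its elementary tensors $p$ with finitely many factors different from $1$ give an orthonormal basis $(p\,\ell_fu_\lambda)$ of $\rL^2(M,\varphi)$. Conjugation by $\F_2$ permutes this basis. The stabilizer of $p\,\ell_fu_\lambda$ is trivial if $p\neq1$, since it preserves a finite nonempty subset of $\F_2$. It is cyclic if $f\neq1$, since it centralizes $f$. So the representation of $\F_2$ on $\rL^2(M)\ominus\rL^2(A)$ is a sum of quasi-regular representations with amenable stabilizers. It is thus weakly contained in the regular representation and has no almost invariant vectors. It follows that $z_k-E(z_k)\to0$ strongly.

Let $y$ be the constant matrix unit $e_{12}$ in one of the copies of $P$. The elements $\pi_\lambda(y)=\re(\lambda\cdot s)e_{12}$, $\lambda\in\Z^n$, are orthogonal in $\rL^2(M,\varphi)$ and have equal norms. So for $a\in A$ with Fourier series $\sum_\lambda a_\lambda u_\lambda$,
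\[
\|[a,y]\|_\varphi^2=\sum_\lambda|a_\lambda|^2\,\|\pi_\lambda(y)-y\|_\varphi^2=2\,\|y\|_\varphi^2\,\|a-\varphi(a)\|_\varphi^2 .
\]
By the previous paragraph, $[E(z_k),y]\to0$ strongly. Taking $a=E(z_k)$, we conclude that $\|z_k-\varphi(z_k)\|_\varphi\to0$.

Applied to constant sequences, this shows that $M$ is a factor. Applied to unitaries with $\Ad(z_k)\to\id$, it gives the second assertion. So $\Inn(M)$ is isomorphic, as a topological group, to the Polish group $\cU(M)/\T$, and is therefore closed.
\end{proof}

\subsection{Absence of almost periodic states}

\begin{proposition}\label{no state}
No state on $M$ is almost periodic.
\end{proposition}

\begin{proof}
Suppose that $\psi$ is an almost periodic state. Let $L<\Aut(M)$ be the closure of $\sigma^\psi(\R)$, and put $w_t=[D\psi:D\varphi]_t$. By recurrence in the compact metrizable group $L\times\R^n/\Z^n$, there are $t_k\to+\infty$ and $\lambda_k\in\Z^n$ with
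\[
\sigma^\psi_{t_k}\to\id\qquad\text{and}\qquad\lambda_k-t_k\xi\to0 .
\]
Put $z_k=w_{t_k}u_{\lambda_k}$. By \eqref{rho}, $\Ad(z_k)=\sigma_{t_k}^\psi\,\rho_{\lambda_k-t_k\xi}\to\id$. So $z_k\to1$ in $\cU(M)/\T$ by Proposition \ref{full}.

Fix $v\in\R^n$. The image of $L$ in $\Out(M)$ is compact, hence closed. By \eqref{rho}, it contains the classes of $\rho(\R\xi+\Z^n)$, and $\R\xi+\Z^n$ is dense in $\R^n$ by Kronecker's theorem. Therefore $\rho_v=\Ad(a)\theta$ for some $a\in\cU(M)$ and $\theta\in L$. Since $\theta$ preserves $\psi$ and $\rho_v$ preserves $\varphi$, the rules \eqref{cocycle rules} give $\rho_v(w_t)=a\,\sigma_t^\psi(a^*)\,w_t$. Consequently,
\[
\rho_v(z_k)\,z_k^*=\re(B(v,\lambda_k))\;a\,\sigma_{t_k}^\psi(a^*).
\]
Both $\rho_v(z_k)z_k^*$ and $a\,\sigma_{t_k}^\psi(a^*)$ tend to $1$. Hence $\re(B(v,\lambda_k))\to1$, and so $\re(t_kB(v,\xi))\to1$.

The sequence $(t_k)$ does not depend on $v$, and $B(\,\cdot\,,\xi)$ takes every real value by \eqref{B}. Thus $\re(t_kr)\to1$ for all $r\in\R$. By dominated convergence, $\int_0^1\re(t_kr)\,dr\to1$. But this integral tends to $0$, because $t_k\to+\infty$.
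\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)\Rightarrow(2)$]
Suppose that (2) fails, and let $M$ be the factor constructed above. It is full by Proposition \ref{full}. By \eqref{rho}, the action $\rho$ induces a continuous morphism $\R^n/\Z^n\to\Out(M)$ that sends $t\xi$ to $\sigma_t^M$. Composing it with the morphism $x:K\to\R^n/\Z^n$ of Section \ref{sec forms} shows that $\sigma^M$ is $\Gamma$-almost periodic. By Proposition \ref{no state}, condition (1) fails.
\end{proof}

\end{document}
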